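# Conditionals, uncountable products and Martin's axiom in categorical probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Markov category of standard Borel spaces has conditionals, but only countable Kolmogorov products. Finding a Markov category for probability with both conditionals and uncountable Kolmogorov products has been posed as an open problem. We settle it for *well-pointed* Markov categories, which have a two-valued Boolean object and whose morphisms are determined by their values on points. Such a category with a random bit, conditionals and Kolmogorov products of size $\kappa$ exists if and only if Martin's axiom for measure algebras holds at $\kappa$. Thus none has all Kolmogorov products, and the case $\kappa=\aleph_1$ is independent of ZFC.

We make no assumption about what probabilities are. For uncountable $\kappa$, we prove that they must be real numbers, and that the morphisms between powers of the Boolean object must be Markov kernels. This conclusion is false for countable $\kappa$.

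**Contents.** 1. Introduction. 2. Background on Markov categories and Martin's axiom. 3. Infinite disjunctions from conditionals. 4. Real probabilities from the zero–one laws. 5. The equivalence with Martin's axiom. 6. Examples.

## 1 Introduction

*Markov categories* [2, 3] describe probability through the ways in which random maps compose. Two further axioms carry much of the theory. One is the existence of *conditionals*. The other is the existence of *Kolmogorov products*, introduced by Fritz and Rischel [8] as an abstract form of the Kolmogorov extension theorem. The synthetic proofs of the de Finetti theorem [5] and the Aldous–Hoover theorem [1] use both. The standard model $\mathsf{BorelStoch}$ has Kolmogorov products only for countable families, although the extension theorem holds for every index set.

Fritz and Rischel therefore asked for a subcategory of $\mathsf{Stoch}$, the category of measurable spaces and Markov kernels, with all infinite tensor products [8, Example 3.6]. They also asked for an interesting causal Markov category with all Kolmogorov products [8, Problem 6.7]. Moss and Staton [14] answered the second question using Stone spaces; see also Lorenzin and Zanasi [12]. Causality is a weak consequence of having conditionals, however. Fritz and Lorenzin [7] pose the problem with conditionals as open, and propose Baire measurable spaces as their best candidate.

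In this paper, we determine when conditionals and uncountable Kolmogorov products can coexist in a well-pointed Markov category. This class includes the usual categories built from measurable, topological or quasi-Borel spaces, as well as categories of relations. The answer has two parts. First, once there is a random bit, the two axioms force ordinary real-valued, countably additive probability. Second, a model with products of size $\kappa$ exists exactly when Martin's axiom for measure algebras holds at $\kappa$. In particular, products indexed by continuous time are impossible. Our equivalence says nothing about categories without enough points, such as the one built from $W^*$-algebras by Furber [9].

**Summary.** Section 2 recalls the necessary background and defines well-pointedness.

Section 3 shows that conditionals and an uncountable Kolmogorov power $2^\kappa$ produce the infinite disjunction $2^\kappa\to 2$ as a morphism (Theorem 3.10). Conditioning gives a test which can succeed only on the zero sequence. The main step is to prove that this test fails on an uncountable sequence of fair coin tosses. Otherwise the space $\{0,1\}^{\omega_1}$ would have a separation property that it lacks, by an argument like Katětov's for hereditary normality [11].

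In Section 4, we use the abstract zero–one laws of [8] to identify states with measures and morphisms with Markov kernels (Theorem 4.3). The proof borrows the classical fact that there is only one exchangeable random linear order on $\mathbb N$; see e.g. [10]. Martin's axiom follows. The closest earlier result in this direction is Rischel's universal property of $\mathsf{BorelStoch}$ [16], where coproducts and a fair coin are among the hypotheses. The obstruction at the continuum resembles the equality of a random singleton with the empty set in quasi-Borel spaces [17], which is known to violate positivity [4].

Section 5 proves the converse by constructing a category $\mathsf{Stoch}_\kappa$, and then states the main result (Theorem 5.5). It also shows that, on powers of the bit, this model is contained in every other one.

Section 6 shows in ZFC that conditionals and uncountable products cannot be had in a Markov subcategory of $\mathsf{Stoch}$ containing the finite stochastic matrices. This rules out the candidate of [7]. Two examples then explain the roles of uncountability and of the Boolean object.

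**Notation.** Throughout, $\kappa$ is an infinite cardinal and $\mathfrak c=2^{\aleph_0}$. We write $f(p)$ for the composite of a state $p$ with a morphism $f$. We use random variables as shorthand for string diagrams. Bold letters name wires, $\mathbf x\sim p$ says that $\mathbf x$ is the output of $p$, independent sampling is the tensor product, and the *law* of an expression is the resulting state.

## 2 Background on Markov categories and Martin's axiom

A *Markov category* is a symmetric monoidal category with terminal unit $I$, whose objects carry commutative comonoid structures compatible with $\otimes$ [3]. A *state* is a morphism out of $I$. A morphism is *deterministic* if it commutes with copying.

The category *has conditionals* if for every $f:A\to X\otimes Y$ there is $k:X\otimes A\to Y$ such that $f$ equals the following morphism: on input $a$, sample $\mathbf x$ from the first marginal of $f(a)$, sample $\mathbf y\sim k(\mathbf x,a)$, and return $(\mathbf x,\mathbf y)$.

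A *Kolmogorov product* of $(X_j)_{j\in J}$ is a limit of the finite tensor products along the marginalization maps, which is preserved by each functor $-\otimes Y$ and has deterministic projections. It is a categorical product with respect to deterministic morphisms. Tensor products and Kolmogorov products of Kolmogorov products are again Kolmogorov products [8, Sections 3 and 4]. The universal property gives product states $p^{\otimes J}$. For $f:A\to X$, it also gives the morphism $f^{(J)}:A\to X^J$ which runs $J$ independent copies of $f$ on the same input.

Conditionals imply causality [3, Section 11]. We can therefore use the zero–one laws in the following form.

**Theorem 2.1** ([8, Theorems 5.3 and 5.4]). *In a Markov category with conditionals, let $q$ be a state of $X$, and let $s:X^{\mathbb N}\to T$ be a deterministic morphism out of a Kolmogorov power. Suppose that $s$ is invariant under finite permutations, or that it factors through $X^{\mathbb N\setminus F}$ for every finite $F$. Then $s(q^{\otimes\mathbb N})$ is deterministic.*

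**Definition 2.2.** A *bit* is an object $2$ with deterministic operations $0,1,\neg,\wedge$ making it a Boolean algebra. A *coin* is a non-deterministic state of $2$. A Markov category with a bit is *well-pointed* if

1. two parallel morphisms which agree on all deterministic states are equal, and
2. the only deterministic states of $2$ are $0$ and $1$.

The categories $\mathsf{FinStoch}$, $\mathsf{BorelStoch}$, $\mathsf{Stoch}$ and $\mathsf{SetMulti}$ of [8] are all well-pointed and have a coin. Note that the existence of a coin implies $0\ne1$.

**Definition 2.3.** *Martin's axiom for measure algebras at $\kappa$*, written $\mathrm{MA}_\kappa(\mathrm{meas})$, is the following statement. If $\mathfrak A$ is the measure algebra of a probability space, then for any family of at most $\kappa$ dense subsets of $\mathfrak A\setminus\{0\}$, some filter on $\mathfrak A\setminus\{0\}$ meets them all.

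This holds in ZFC for $\kappa=\aleph_0$. For every $\kappa<\mathfrak c$ it follows from Martin's axiom, which is consistent with $\mathfrak c>\aleph_1$ [13, 18]. The following consequence is standard.

**Lemma 2.4.** *Assume $\mathrm{MA}_\kappa(\mathrm{meas})$. Then a Borel set $B$ of positive measure in a Radon probability space is not covered by $\kappa$ null sets. In particular, $\kappa<\mathfrak c$.*

*Proof.* Let $(N_\xi)_{\xi<\kappa}$ be null sets. For each $\xi$, the classes of non-null compact subsets of $B\setminus N_\xi$ are dense in the measure algebra of $B$. A filter meeting these dense sets gives compact sets $K_\xi\subseteq B\setminus N_\xi$ with the finite intersection property. They have a common point. For the last claim, cover $[0,1]$ by singletons. ∎

A *$\kappa$-algebra* is an algebra of sets closed under unions of at most $\kappa$ members. We call a probability measure on a $\kappa$-algebra *$\kappa$-additive* if any union of at most $\kappa$ null sets is null. Such a measure is additive over disjoint families of size at most $\kappa$.

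## 3 Infinite disjunctions from conditionals

In this section and the next, $\kappa$ is uncountable. A *cube* is a Kolmogorov power $2^J$ of a bit, with $|J|\le\kappa$. Each $x\in\{0,1\}^J$ defines a deterministic state of $2^J$. We call these states *points*, and give the set of points the product topology.

**Definition 3.1.** A *cube category* is a Markov category with a bit and with conditionals, such that all cubes exist, every object is a cube, and parallel morphisms which agree on all points are equal.

If a well-pointed Markov category has conditionals and all cubes, then its full subcategory of cubes is a cube category. Definition 3.1 allows deterministic states other than points, because we will have to form quotients. For the rest of this section, we work in a cube category $\mathsf C$.

A function between sets of points is *admissible* if it is induced by a morphism. That morphism is unique and deterministic, as one checks on points. Admissible functions are closed under composition and tupling. They include all continuous functions, since each coordinate of a continuous function is a Boolean polynomial. Boolean operations, including the sum $\oplus$ modulo two, act on cubes coordinatewise.

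We call the states of $2$ *weights*. For weights $s$ and $t$, put $\bar s=\neg(s)$ and $s\cdot t=\wedge(s\otimes t)$. A weight $u$ is *fair* if $\bar u=u$. An *event* is a set $E$ of points whose indicator is admissible. Its weight under a state $p$ is $1_E(p)$, and $E$ is *null* if this weight is $0$. "Almost surely" means outside a null event.

For states $p,q$ of $X$, let $[p,q]:2\to X$ be the morphism with $0\mapsto p$ and $1\mapsto q$. It is obtained by sampling both states and selecting one with Boolean operations. For a weight $s$, define the *mixture*
$$p+_sq:=[p,q](s).$$
For example, $0+_st=s\cdot t$.

**Lemma 3.2.**

*(a) A state of $2\otimes X$ whose first marginal is deterministic is the product of its marginals.*

*(b) If $E$ is $p$-null and $f,g:X\to Y$ agree at all points outside $E$, then $f(p)=g(p)$. Subevents and finite unions of null events are null.*

*(c) Mixtures satisfy $f(p+_sq)=f(p)+_sf(q)$ and $p+_sp=p$, as well as*
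$$(p+_sq)+_t(p'+_sq')=(p+_tp')+_s(q+_tq'),\qquad p+_s(p+_tq)=p+_{s\cdot t}q.$$

*(d) If $u$ is fair and $u\cdot s=0$, then $s=0$.*

*Proof.* (a) If $e$ is the marginal and $k$ a conditional, then the state is $(\mathrm{id}\otimes k)\circ\mathrm{copy}\circ e=e\otimes k(e)$.

(b) Let $m(b,x)$ return $f(x)$ if $b=1$ and $g(x)$ if $b=0$. Then $m(1_E(x),x)=f(x)$ on points, and hence as morphisms. For $\mathbf x\sim p$, the law of $(1_E(\mathbf x),\mathbf x)$ is $0\otimes p$ by (a). Hence $f(p)=m(0\otimes p)=g(p)$. Applying this to indicators gives the second claim.

(c) The first two equations follow from $f\circ[p,q]=[f(p),f(q)]$ and $[p,p]=p\circ\mathrm{del}$. Both sides of the third are $m(s\otimes t)$, where $m$ takes the values $p,q,p',q'$ at $(0,0),(1,0),(0,1),(1,1)$. The last equation is the case $m=[p,q]\circ\wedge$.

(d) For independent $\mathbf b\sim u$ and $\mathbf c\sim s$, the event $\{\mathbf c=1\}$ is the union of two events of weight $u\cdot s$. ∎

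**Definition 3.3.** We say that $\mathsf C$ *has disjunctions* if $\bigvee:\{0,1\}^J\to\{0,1\}$ is admissible whenever $|J|\le\kappa$.

**Lemma 3.4.** *If $\mathsf C$ has disjunctions, then the events on each cube form a $\kappa$-algebra containing the open sets. For each state, a union of at most $\kappa$ null events is null.*

*Proof.* The indicator of $\bigcup_jE_j$ is the composite of the tuple $(1_{E_j})_j$ with $\bigvee$. Open sets are unions of at most $\kappa$ clopen sets. If all $E_j$ are $p$-null, then by Lemma 3.2(b) the image of $p$ under the tuple has the same finite marginals as the point $0$. So it equals that point, and the union is null. ∎

We first obtain disjunctions from a fair weight. Call a point $y$ an *$\varepsilon$-atom* of a state $q$ if $q=r+_\varepsilon y$ for some state $r$.

**Lemma 3.5 (The atom lemma).**

*(a) Let $(\mathbf b,\mathbf x)$ have marginals $\varepsilon$ and $q$. If $\{\mathbf b=1,\ \mathbf x_j\ne y_j\}$ is null for each coordinate $j$, then $y$ is an $\varepsilon$-atom of $q$.*

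*(b) If $y$ is an $\varepsilon$-atom of $q$ and $z$ is a $\delta$-atom of $f(y)$, then $z$ is an $(\varepsilon\cdot\delta)$-atom of $f(q)$.*

*(c) Suppose that $\varepsilon\cdot u=\varepsilon$ for a fair weight $u$. Then $y$ is an $\varepsilon$-atom of $q$ if and only if $q=q+_\varepsilon y$, and the set of $\varepsilon$-atoms of $q$ is closed.*

*Proof.* (a) Replace $\mathbf x$ by $y$ when $\mathbf b=1$. This changes no finite marginal, so the result has law $q$. Its law is also $k(0)+_\varepsilon y$, where $k$ is a conditional of $\mathbf x$ given $\mathbf b$.

(b) We have $f(q)=f(r)+_\varepsilon(r'+_\delta z)$ for some $r,r'$. Apply (a), with $\mathbf b$ the conjunction of the two selecting bits.

(c) Write $*$ for the commutative operation $+_u$. Lemma 3.2(c) gives
$$p+_\varepsilon p'=p+_\varepsilon(p*p')=p*(p+_\varepsilon p').$$
If $q=r+_\varepsilon y$, it follows that $q=r*q$. Therefore
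$$q+_\varepsilon y=q+_\varepsilon(q*y)=(r*q)+_\varepsilon(y*q)=(r+_\varepsilon y)*(q+_\varepsilon q)=q*q=q.$$
The equation $q=q+_\varepsilon y$ can be tested on finite marginals, each of which involves only finitely many coordinates of $y$. So it defines a closed set. ∎

**Lemma 3.6.** *Let $u$ be a fair weight.*

*(a) For each cube there is $h:2^J\to2$ with $h(0)=u$ and $h(a)=0$ for all points $a\ne0$.*

*(b) Given $t_0,t_1:A\to2$, there is $k:A\to2$ such that $k(a)=b$ for every point $a$ and $b\in\{0,1\}$ with $t_b(a)=u$ and $t_{1-b}(a)=0$.*

*Proof.* (a) On input $a$, sample $\mathbf y\sim u$ and put $\mathbf x=\mathbf y\wedge a$. Let $k(x,a)$ be a conditional of $\mathbf y$ given $\mathbf x$, and put $h(a)=k(0,a)$. If $a=0$, then $\mathbf x=0$, so $h(0)=u$. If $a_j=1$, then $\{\mathbf x_j=0,\ \mathbf y=1\}$ is null. Computed through the conditional, its weight is $h(a)+_u0=u\cdot h(a)$. Hence $h(a)=0$.

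(b) On input $a$, sample $\mathbf y\sim u$ and $\mathbf x\sim t_{\mathbf y}(a)$. Let $k'$ be a conditional of $\mathbf y$ given $\mathbf x$, and put $k(a)=k'(1,a)$. Suppose that $t_1(a)=u$ and $t_0(a)=0$. Then $\mathbf x\sim u\cdot u$, and $\{\mathbf x=1,\ \mathbf y=0\}$ is null. Computed through the conditional, its weight is $u\cdot u\cdot\overline{k(a)}$. Hence $k(a)=1$. The other case is symmetric. ∎

The next lemma is where uncountability enters.

**Lemma 3.7.** *If $u$ is fair, then $h(u^{\otimes\omega_1})=0$.*

*Proof.* Put $\lambda=u^{\otimes\omega_1}$ and $w=h(\lambda)$, and suppose that $w\neq0$. Since $h$ is determined by its values on points, every index set of size $\aleph_1$ gives the same $w$. On points, we have $h(x,b)=h(x)\cdot\bar b$ for a single extra coordinate $b$, and $h(x)\cdot h(x')=h(x,x')\cdot u$. Hence
$$w\cdot u=w,\qquad w\cdot w=w.$$

For a point $y$, put $h_y(x)=h(x\oplus y)$. The morphism $x\mapsto h_y(x)\wedge(x_j\oplus y_j)$ vanishes on points. So by Lemma 3.5(a), $y$ is an $h_y(q)$-atom of every state $q$.

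Translation by any point preserves $\lambda$. Therefore every point is a $w$-atom of $\lambda$. By comparison on points, translation by an independent sample from any state also preserves $\lambda$. Thus, for a state $q$ on a cube with $\aleph_1$ coordinates, the morphism $y\mapsto w\cdot h(y\oplus q)$ sends $\lambda$ to $w\cdot w\ne0$. It cannot vanish on all points, so
$$w\cdot h_y(q)\ne0\quad\text{for some point }y.\tag{1}$$

Let $e_\xi\in\{0,1\}^{\omega_1}$ be the indicator of $\{\xi\}$. Apply Lemma 3.6(b) to $t_0(a)=h(a|_\omega)$ and $t_1(a)=h(a|_{\omega_1\setminus\omega})$. This gives $k:2^{\omega_1}\to2$ with
$$k(e_n)=1\quad(n<\omega),\qquad k(e_\xi)=0\quad(\omega\le\xi<\omega_1).$$
Let $p$ be the law of $(\mathbf x,k(\mathbf x))$ for $\mathbf x\sim\lambda$.

Let $D$ be the set of finitely supported points, which is dense and has size $\aleph_1$. Apply (1) to the state $q=\bigotimes_{x\in D}k(x)$ of $2^D$. With the resulting point $y$, put $v=h_y(q)$ and $\varepsilon=w\cdot v$. Then $\varepsilon\ne0$ and $\varepsilon\cdot u=\varepsilon$. For each $x\in D$, the bit $y_x$ is a $v$-atom of $k(x)$. By Lemma 3.5(b), $(x,y_x)$ is an $\varepsilon$-atom of $p$. The two sets
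$$Z_b=\{x\mid(x,b)\text{ is an }\varepsilon\text{-atom of }p\}\qquad(b=0,1)$$
are closed by Lemma 3.5(c) and cover $D$. So they cover $\{0,1\}^{\omega_1}$.

We claim that $k(x)=1-b$ implies $x\notin Z_b$. Consider $t(x',b')=h_x(x')\wedge[b'=b]$. The morphism $x'\mapsto t(x',k(x'))$ vanishes on points, so $t(p)=0$. If $x\in Z_b$, then $p=p+_\varepsilon(x,b)$, and hence $t(p)=0+_\varepsilon u=\varepsilon\ne0$. This proves the claim.

Thus $e_n\notin Z_0$ for $n<\omega$, and $e_\xi\notin Z_1$ for $\xi\ge\omega$. For each $\alpha<\omega_1$, choose a finite set $F_\alpha$ such that all points agreeing with $e_\alpha$ on $F_\alpha$ avoid the corresponding closed set. Choose $\xi\ge\omega$ outside $\bigcup_{n<\omega}F_n$, and then $n<\omega$ outside $F_\xi$. The point $e_n\oplus e_\xi$ lies in neither $Z_0$ nor $Z_1$, a contradiction. ∎

**Proposition 3.8.** *A cube category with a fair weight has disjunctions.*

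*Proof.* Let $t_0=h:2^J\to2$, and let $t_1$ be the composite of $h^{(\omega_1)}:2^J\to2^{\omega_1}$ with $h:2^{\omega_1}\to2$. By Lemma 3.7, the pair $(t_0(a),t_1(a))$ is $(u,0)$ at $a=0$. It is $(0,u)$ at all other points. Apply Lemma 3.6(b). ∎

We now remove the fairness assumption. Conditioning two tosses of a coin on being different, as in von Neumann's trick [15], gives a weight which at first is fair only relative to that event. This leads us to quotients.

For a weight $a$ and $f:X\to Y$, define $f^a:X\to2\otimes Y$ by $f^a(x)=(\mathbf b,\mathbf b\wedge f(x))$, where $\mathbf b\sim a$ is sampled independently. Write $f\equiv_ag$ if $f^a=g^a$. For a weight $s$, Lemma 3.2(b) gives
$$s\equiv_a0\iff a\cdot s=0,\qquad s\equiv_a1\iff a\cdot\bar s=0.\tag{2}$$
For a weight $c$, put $d(c)=\oplus(c\otimes c)$. By Lemma 3.2(b) again, $c$ is deterministic if and only if $d(c)=0$, or equivalently $c\cdot\bar c=0$.

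**Lemma 3.9.** *Identifying morphisms along $\equiv_a$ gives a cube category $\mathsf C/a$. For every weight $c$, the category $\mathsf C/d(c)$ has a fair weight.*

*Proof.* We have $(f\circ g)^a=f^a\circ g$. The morphism $(g\circ f)^a$ is the composite of $f^a$ with $(b,y)\mapsto(b,b\wedge g(y))$. The morphism $(f\otimes\mathrm{id})^a$ is the composite of $f^a\otimes\mathrm{id}$ with a fixed continuous map. So $\equiv_a$ is a monoidal congruence. The Markov structure, the bit, conditionals and separation by points pass to the quotient.

Let $f_F:X\to2^F\otimes Y$ be a family indexed by the finite $F\subseteq J$ and compatible modulo $\equiv_a$. The $f_F^a$ are compatible in $\mathsf C$, so they define $g:X\to2\otimes2^J\otimes Y$. Take a conditional $k$ of $g$ given its first output, and put $f=k(1,-)$. Then $f^a$ is the composite of $g$ with $(b,z)\mapsto(b,b\wedge z)$. This equals $g$, as one sees on finite marginals. Thus $f$ extends the family in $\mathsf C/a$. Any other extension $f'$ also satisfies $(f')^a=g$. Hence cubes remain Kolmogorov powers.

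Finally, let $\mathbf c_1,\mathbf c_2\sim c$ be independent and put $\mathbf b=\mathbf c_1\oplus\mathbf c_2$. Let $u$ be the value at $1$ of a conditional of $\mathbf c_1$ given $\mathbf b$. Then $u^{d(c)}$ is the law of $(\mathbf b,\mathbf b\wedge\mathbf c_1)$, and $\bar u^{d(c)}$ is the law of $(\mathbf b,\mathbf b\wedge\mathbf c_2)$. These agree by symmetry. ∎

**Theorem 3.10.** *Let $\mathsf C$ be a cube category with a coin, in which $0$ and $1$ are the only deterministic weights. Then $\mathsf C$ has disjunctions and a fair weight.*

*Proof.* Every quotient $\mathsf C/d(c)$ has disjunctions, so Lemma 3.4 is available there.

*Step 1: if $n\cdot n=0$, then $n=0$.* Work in $\mathsf C/d(c)$ for an arbitrary weight $c$. The weight $e=\bigvee(n^{\otimes\mathbb N})$ is deterministic by Theorem 2.1, so $e=e\cdot e$. But $e\cdot e$ is the weight of a countable union of events of weight $n\cdot n$. Hence $e=0$, and so $n=0$ in the quotient. In $\mathsf C$, this says that $d(c)\cdot n=0$ for all $c$.

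Now let $u$ be fair in $\mathsf C/d(n)$. If two bits differ, one of them is $1$, so $d(u)\cdot n=0$ implies $d(u)\cdot d(n)=0$. In $\mathsf C/d(n)$, the weight $d(u)$ is thus both fair and zero. Therefore $1\equiv_{d(n)}0$, which means $d(n)=0$. So $n$ is deterministic, and $n=n\cdot n=0$.

*Step 2: if $c$ is a coin and $d=d(c)$, then $a\cdot d=0$ implies $a=0$.* In $\mathsf C/d$, the weight $e=\bigvee(d^{\otimes\mathbb N})$ is deterministic. By Lemma 3.2(a), $\bar e\cdot d$ is then the weight of the empty event that the sequence is zero and its first entry is $1$. Choosing a representative of $e$ in $\mathsf C$, we get $d\cdot d\cdot\bar e=0$. Step 1 gives
$$d\cdot\bar e=0.\tag{3}$$

In $\mathsf C$, let $(\mathbf x,\mathbf y)$ have the law $(d^{\otimes\mathbb N}\otimes1)+_d(0,0)$ on $2^{\mathbb N}\otimes2$. Let $k$ be a conditional of $\mathbf y$ given $\mathbf x$, and put $r=k(0)$. In $\mathsf C/d$, the set $\{0\}$ is $d^{\otimes\mathbb N}$-null by (3). So $\{\mathbf x=0,\ \mathbf y=1\}$ is null there. Computed through $k$, its weight is $0+_dr=d\cdot r$. Thus $d\cdot d\cdot r=0$ in $\mathsf C$, and Step 1 gives $d\cdot r=0$.

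Suppose that $a\cdot d=0$. In $\mathsf C/a$, we have $d=0$, hence $(\mathbf x,\mathbf y)=(0,1)$, and hence $r=1$. So $a\cdot\bar r=0$. Taking $a=r$ shows that $r$ is deterministic. Since $d\cdot r=0$ and $d\ne0$, we must have $r=0$. For general $a$, we conclude that $a=a\cdot\bar r=0$.

*Step 3.* By (2) and Step 2, a weight which equals $0$ or $1$ in $\mathsf C/d$ does so in $\mathsf C$. A morphism representing $\bigvee$ in $\mathsf C/d$ therefore represents it in $\mathsf C$. Moreover, (3) gives $e=1$.

Toss countably many independent pairs of $c$-coins. Almost surely some pair is unequal. Return the first member of the first such pair, or $0$ if there is none. This function is admissible by Lemma 3.4. Swapping the members of all pairs preserves their law and almost surely negates the result. So the law of the result is fair. ∎

## 4 Real probabilities from the zero–one laws

Throughout this section, $\mathsf C$ satisfies the hypotheses of Theorem 3.10, and $u$ is a fair weight. Borel maps between countable cubes are admissible by Lemma 3.4. We may therefore use random variables with values in any nonempty standard Borel space, by representing it as a Borel retract of a countable cube. Let $\mathrm{unif}$ be the state of $[0,1]$ obtained from $u^{\otimes\mathbb N}$ by binary expansion.

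**Lemma 4.1.** *A Borel set $N\subseteq\{0,1\}^{\mathbb N}$ which is null for the ordinary coin-tossing measure $\ell$ is null for $u^{\otimes\mathbb N}$.*

*Proof.* Flipping one coordinate according to a Boolean function of the others preserves $u^{\otimes l}$, as one checks by fixing the other coordinates at a point. These maps include the transpositions of adjacent vertices of $\{0,1\}^l$. So $u^{\otimes l}$ is invariant under all permutations of $\{0,1\}^l$.

Enlarge $N$ to be invariant under changes of finitely many coordinates. It remains Borel and $\ell$-null, and its weight is $0$ or $1$ by Theorem 2.1. Cover it by pairwise disjoint clopen sets $C_n$ with $\sum_n\ell(C_n)\le\frac12$. Choose pairwise disjoint clopen sets $C'_n\subseteq\{x\mid x_0=0\}$ with $\ell(C_n')=\ell(C_n)$.

Any finitely many $C_n$ are carried to the corresponding $C_n'$ by a permutation of some $\{0,1\}^l$. Hence the sequences $(1_{C_n})_n$ and $(1_{C_n'})_n$ have the same law, and the two unions have the same weight. If $N$ had weight $1$, then the complement of $\bigcup_nC_n'$ would be null. This would give $u=0$, which is not fair. ∎

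In particular, any Borel property which holds for Lebesgue-almost all sequences in $[0,1]$ holds almost surely under $\mathrm{unif}^{\otimes\mathbb N}$.

**Proposition 4.2.** *Every state of a finite cube $S$ has the form $f(\mathrm{unif})$ for a Borel map $f:[0,1]\to S$. Two such maps give the same state if and only if they have the same distribution under Lebesgue measure.*

*Proof.* Fix a linear order on $S$ and a state $q$. Sample $\mathbf x_i\sim q$ and $\mathbf v_i\sim\mathrm{unif}$ independently for $i\in\mathbb N$. Order $\mathbb N$ by comparing the triples $(\mathbf x_i,\mathbf v_i,i)$ lexicographically, and call this order $\prec$. Define $\prec'$ in the same way from the pairs $(\mathbf v_i,i)$.

We claim that $\prec$ and $\prec'$ have the same law on $2^{\mathbb N\times\mathbb N}$. It is enough to compare their restrictions to $\{0,\dots,n-1\}$, which we encode by their rank functions in the symmetric group $S_n$. The $\mathbf v_i$ are almost surely distinct, so both laws are invariant under right multiplication by every element of $S_n$. Let $\mathbf g$ and $\mathbf g'$ be independent samples from any two such invariant states. By comparison on points, $\mathbf g\mathbf g'^{-1}$ has the law of $\mathbf g$, while its inverse $\mathbf g'\mathbf g^{-1}$ has the law of $\mathbf g'$. Thus every invariant state equals the law of $\mathbf g^{-1}$. This proves the claim.

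Define the asymptotic ranks
$$\mathbf r_i=\limsup_n\tfrac1n\,\#\{j<n\mid j\prec i\}.$$
The same formula applied to $\prec'$ gives $\mathbf v_i$ almost surely, by the strong law of large numbers and Lemma 4.1. So the claim gives $\mathbf r_i\sim\mathrm{unif}$.

For $s\in S$, the quantity $\limsup_n\frac1n\#\{j<n\mid\mathbf x_j\le s\}$ is invariant under finite permutations. By Theorem 2.1 its law is deterministic, and hence a point. So it is almost surely equal to a constant $\theta_s\in[0,1]$. Almost surely, $\mathbf x_0\le s$ implies $\mathbf r_0\le\theta_s$, and $\mathbf x_0>s$ implies $\mathbf r_0\ge\theta_s$. Also $\mathbf r_0\ne\theta_s$ almost surely. Hence $\mathbf x_0=Q_\theta(\mathbf r_0)$ almost surely, where
$$Q_\theta(r)=\min\{s\mid r\le\theta_s\}.$$
It follows that $q=Q_\theta(\mathrm{unif})$. In particular, $q$ and $\theta$ determine each other.

Finally, if $q=f(\mathrm{unif})$, then the strong law and Lemma 4.1 show that $\theta_s$ is the Lebesgue measure of $\{f\le s\}$. ∎

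States of finite cubes are therefore probability vectors, compatibly with images and tensor products. We identify weights with numbers in $[0,1]$. For a state $p$ and an event $E$, put $\hat p(E)=1_E(p)\in[0,1]$.

**Theorem 4.3 (Representation theorem).** *Let $\kappa$ be uncountable. Consider a well-pointed Markov category with a coin, conditionals, and Kolmogorov powers $2^J$ for $|J|\le\kappa$. Then:*

*(a) The states of $2^J$ correspond bijectively, through their finite marginals, to the Radon probability measures on $\{0,1\}^J$.*

*(b) The events on $2^J$ form a $\kappa$-algebra containing the open sets, and each $\hat p$ is a $\kappa$-additive probability measure on it.*

*(c) Sending $f$ to the kernel $\hat f(E|x)=\widehat{f(x)}(E)$ defines a faithful functor from the full subcategory of cubes to $\mathsf{Stoch}$.*

*Proof.* (a) By Proposition 4.2, both sides are the compatible families of probability vectors on finite subcubes.

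(b) A Radon probability measure on a countable cube is the image of Lebesgue measure under a Borel map $f$. The corresponding state is $f(\mathrm{unif})$, by comparison of finite marginals. So the weight of a Borel set in a countable cube is its measure. Given countably many events on any cube, push $p$ forward along the tuple of their indicators. This shows that $\hat p$ is countably additive. The remaining claims are Theorem 3.10 and Lemma 3.4.

(c) Let $t:X\to2$ be a morphism out of a cube, and let $\tau(x)\in[0,1]$ be its value at the point $x$. The composite of $t^{(\mathbb N)}$ with the upper frequency map $\{0,1\}^{\mathbb N}\to[0,1]$ sends each point $x$ to the point $\tau(x)$. So $\tau$ is admissible, and in particular measurable for the algebra of events.

By comparison on points, $t$ is the morphism which samples $\mathbf v\sim\mathrm{unif}$ and returns $[\mathbf v<\tau(x)]$. Applying Fubini's theorem to the measure corresponding to $\tau(p)\otimes\mathrm{unif}$ gives
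$$t(p)=\int\tau\,d\hat p.$$
Taking $t=1_E\circ f$ shows that $\hat f$ is a Markov kernel and that composition is given by the Chapman–Kolmogorov formula. Faithfulness follows from (a). ∎

**Corollary 4.4.** *The hypotheses of Theorem 4.3 imply $\mathrm{MA}_\kappa(\mathrm{meas})$.*

*Proof.* Let $(D_\xi)_{\xi<\kappa}$ be dense sets in a probability algebra. In each $D_\xi$, choose a sequence $(a_{\xi n})_n$ with supremum $1$. The joint distribution of all the $a_{\xi n}$ is a state of $2^{\kappa\times\mathbb N}$. Each event $\{x\mid x_{\xi n}=0\text{ for all }n\}$ is null, and there are at most $\kappa$ null clopen sets. By $\kappa$-additivity, some point $x$ avoids all of these events. The elements $a_{\xi n}$ with $x_{\xi n}=1$ then have nonzero finite meets, and they generate a filter meeting every $D_\xi$. ∎

## 5 The equivalence with Martin's axiom

Now let $\kappa$ be any infinite cardinal. A *$\kappa$-space* is a compact Hausdorff space with a base of size at most $\kappa$. If $X$ is a $\kappa$-space, then $C(X)$ has a norm-dense subset of size at most $\kappa$. Hence the space $PX$ of Radon probability measures, with the weak\* topology, is again a $\kappa$-space.

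Let $\mathcal B_\kappa(X)$ be the $\kappa$-algebra generated by the open sets. Measurability will refer to these algebras. Every subbase generates $\mathcal B_\kappa(X)$, since any union of open sets is the union of at most $\kappa$ of them. Consequently, a map into a product of at most $\kappa$ many $\kappa$-spaces is measurable if its components are. Suprema of $\kappa$ measurable real functions are also measurable.

**Lemma 5.1.** *Let $\mathcal P$ be a family of subsets of $X$ closed under finite intersections. Any family containing $\mathcal P$ and $X$, and closed under complements and disjoint unions of size at most $\kappa$, contains the $\kappa$-algebra generated by $\mathcal P$.*

*Proof.* The usual proof of the $\pi$-$\lambda$ theorem shows that the smallest such family is closed under finite intersections. It is closed under unions of length $\alpha\le\kappa$ by induction on $\alpha$, since $\bigcup_{\xi<\alpha}A_\xi$ is the disjoint union of the sets $A_\xi\setminus\bigcup_{\eta<\xi}A_\eta$. ∎

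**Lemma 5.2.** *Assume $\mathrm{MA}_\kappa(\mathrm{meas})$, and let $X$ be a $\kappa$-space. Every $\mu\in PX$ extends uniquely to a $\kappa$-additive probability measure on $\mathcal B_\kappa(X)$, and every such measure arises in this way. For each $T\in\mathcal B_\kappa(X)$, the function $\mu\mapsto\mu(T)$ is measurable on $PX$.*

*Proof.* Let $\mathcal I$ consist of the sets covered by $\kappa$ many $\mu$-null sets. Given $\kappa$ Borel sets, choose a countable subfamily whose union has maximal measure. This union differs from the whole union by a member of $\mathcal I$. So the sets $B\mathbin\triangle N$, with $B$ Borel and $N\in\mathcal I$, form a $\kappa$-algebra. By Lemma 2.4, assigning the value $\mu(B)$ to such a set is well defined. This gives a $\kappa$-additive extension.

Cozero sets are closed under finite intersections and generate $\mathcal B_\kappa(X)$. By Lemma 5.1, a $\kappa$-additive measure is therefore determined by the integrals of continuous functions. Together with the Riesz theorem, this proves the first assertion. The last assertion holds for open $T$ by lower semicontinuity, and for all $T$ by Lemma 5.1. ∎

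**Definition 5.3.** The objects of $\mathsf{Stoch}_\kappa$ are the $\kappa$-spaces. A morphism $X\to Y$ is a Markov kernel $f$ from $(X,\mathcal B_\kappa(X))$ to $(Y,\mathcal B_\kappa(Y))$ such that every $f(-|x)$ is $\kappa$-additive.

Recall that a Markov category is *representable* if morphisms $f:X\to Y$ correspond naturally to deterministic morphisms $f^\sharp:X\to PY$. It is *a.s.-compatibly representable* if this bijection also respects almost sure equality [6].

**Theorem 5.4.** *Assume $\mathrm{MA}_\kappa(\mathrm{meas})$. With the topological product as tensor product, $\mathsf{Stoch}_\kappa$ is a well-pointed, a.s.-compatibly representable Markov category. It has conditionals and Kolmogorov products of all families of size at most $\kappa$. There is a faithful Markov functor $\mathsf{BorelStoch}\to\mathsf{Stoch}_\kappa$ which is bijective on states.*

*Proof.* *Composition.* Suppose that $\kappa$ sets $T_\xi$ are null for $(g\circ f)(-|x)$. The sets $\{y\mid g(T_\xi|y)>0\}$ are null for $f(-|x)$, and hence so is their union. Outside that union, $g(\bigcup_\xi T_\xi|y)=0$. So composites in $\mathsf{Stoch}$ remain $\kappa$-additive. By Lemma 5.2, morphisms $f:X\to Y$ correspond to measurable maps $f^\sharp:X\to PY$. Measurability of a map into $PY$ can be tested by integrating a dense set of continuous functions.

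*Tensor product.* The Radon product is a continuous map $PX\times PY\to P(X\times Y)$. Composing it with $f^\sharp\times g^\sharp$ defines $f\otimes g$. Two applications of Lemma 5.1 give
$$(f\otimes g)(S\times T|a,b)=f(S|a)\,g(T|b)$$
for all measurable $S$ and $T$. By the same lemma, a $\kappa$-additive measure on a finite product is determined by its values on rectangles. The Markov category axioms can therefore be checked on rectangles, exactly as in $\mathsf{Stoch}$, with the Dirac kernels of continuous maps as structure morphisms.

*Points and representability.* A $\{0,1\}$-valued Radon measure is a Dirac measure. So the deterministic morphisms are the measurable maps, and the category is well-pointed and representable. If $f$ and $g$ are almost surely equal with respect to a $\kappa$-additive measure, then their integrals of each continuous function agree almost everywhere. Using a dense set of at most $\kappa$ functions, we get $f^\sharp=g^\sharp$ almost everywhere. The converse is immediate. For almost sure equality with respect to a kernel, apply this to each of its values.

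*Kolmogorov products.* Let $|J|\le\kappa$. The product $X_J=\prod_jX_j$ is a $\kappa$-space with continuous projections. A compatible family of morphisms $A\to X_F\times Y$ determines, for each $a\in A$, a unique Radon measure on $X_J\times Y$. This measure depends measurably on $a$, because continuous functions of finitely many coordinates are dense in $C(X_J\times Y)$.

*Conditionals.* We adapt the classical construction of regular conditional distributions. Let $f:A\to X\otimes Y$ and $\mu_a=f(-|a)$. We may assume that $Y$ is nonempty, since otherwise $A$ is empty. Fix a dense family $(g_\xi)_{\xi<\kappa}$ in $C(X)$. Fix also a dense $\mathbb Q$-linear subspace $\Phi\subseteq C(Y)$ of size at most $\kappa$ containing $1$.

For $\varphi\in\Phi$, put
$$\Delta_\xi(a)=\int\big(\varphi(y)-g_\xi(x)\big)^2\,d\mu_a(x,y).$$
Let $\xi_n(a)$ be the least $\xi$ with $\Delta_\xi(a)<\inf_\eta\Delta_\eta(a)+4^{-n}$. The sets $\{a\mid\xi_n(a)=\xi\}$ are measurable and partition $A$ into at most $\kappa$ pieces. Hence
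$$e_\varphi(x,a)=\limsup_n g_{\xi_n(a)}(x)$$
is measurable on $X\times A$.

Fix $a$. Every measurable set differs from a Borel set by a null set, so $C(X)$ is dense in $L^2$ of the first marginal of $\mu_a$. By Pythagoras' theorem, $g_{\xi_n(a)}$ is within $2^{-n}$ in $L^2$ of the conditional expectation of $\varphi$ given $x$. The sequence therefore converges almost everywhere, and $e_\varphi(-,a)$ is a version of that conditional expectation.

Let $G$ be the set of $(x,a)$ at which $\varphi\mapsto e_\varphi(x,a)$ is finite, $\mathbb Q$-linear, positive and unital. These are at most $\kappa$ measurable conditions. For fixed $a$, each holds for almost every $x$. So $G$ is measurable, and each section $G_a$ has full measure by $\kappa$-additivity.

On $G$, the functional is bounded by the supremum norm and extends to a measure $k(-|x,a)\in PY$. Off $G$, let $k$ be a fixed Dirac measure. Then $k$ is a morphism $X\otimes A\to Y$. The two sides of the equation defining a conditional give the same integral to each function $g_\xi(x)\varphi(y)$, and so they agree.

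*Standard Borel spaces.* Each is Borel isomorphic to a compact metrizable space. A Borel kernel between such spaces is a Borel map $X\to PY$, and hence a morphism of $\mathsf{Stoch}_\kappa$. Composition and tensor products are preserved, as one checks on continuous functions. This functor is faithful, and it is bijective on states by Lemma 5.2. ∎

In particular, $\mathsf{Stoch}_\kappa$ satisfies the hypotheses of the synthetic de Finetti theorem [5, Assumption 4.2]. We can now state the main result.

**Theorem 5.5.** *For every infinite cardinal $\kappa$, the following are equivalent:*

1. *There is a well-pointed Markov category with a coin, conditionals, and Kolmogorov powers $2^J$ for all $|J|\le\kappa$.*
2. *There is a well-pointed, a.s.-compatibly representable Markov category containing $\mathsf{BorelStoch}$, with conditionals and all Kolmogorov products of size at most $\kappa$.*
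3. *$\mathrm{MA}_\kappa(\mathrm{meas})$ holds.*

In (2), the containment need not be full, and the bit is that of $\mathsf{BorelStoch}$.

*Proof.* The implication (3)⇒(2) is Theorem 5.4, and (2)⇒(1) is immediate. For uncountable $\kappa$, (1)⇒(3) is Corollary 4.4. For $\kappa=\aleph_0$, statement (3) is a theorem of ZFC. ∎

**Corollary 5.6.** *In a well-pointed Markov category with conditionals and Kolmogorov products of size at most $\mathfrak c$, every state of the bit is deterministic. For $\kappa=\aleph_1$, the statements of Theorem 5.5 are independent of ZFC, provided ZFC is consistent.*

*Proof.* By Lemma 2.4, $\mathrm{MA}_{\mathfrak c}(\mathrm{meas})$ is false. So $\mathrm{MA}_{\aleph_1}(\mathrm{meas})$ fails under the continuum hypothesis. It holds under Martin's axiom with $\mathfrak c>\aleph_1$. ∎

On cubes, the model that we have constructed is the smallest possible one.

**Proposition 5.7.** *Let $\mathsf C$ satisfy the hypotheses of Theorem 4.3. Then the full subcategory of $\mathsf{Stoch}_\kappa$ on cubes has a faithful Markov functor to $\mathsf C$ which is bijective on states.*

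*Proof.* Let $f:2^J\to2^K$ be a morphism of $\mathsf{Stoch}_\kappa$. For finite $F\subseteq K$, let $\theta^F(x)$ be the distribution function of the $F$-marginal of $f(-|x)$. The map $\theta^F$ is admissible by Theorem 4.3(b). Hence $x\mapsto Q_{\theta^F(x)}(\mathrm{unif})$ is a morphism of $\mathsf C$. These morphisms are compatible, as one checks on points. They define a morphism of $\mathsf C$ whose value at $x$ is the state corresponding to $f(-|x)$.

For each state $p$, the restriction of $\hat p$ to $\mathcal B_\kappa$ is the extension in Lemma 5.2, by uniqueness. So composition is preserved by Theorem 4.3(c). The remaining claims follow by comparing finite marginals at points. ∎

## 6 Examples

For uncountable $\kappa$, the category $\mathsf{Stoch}_\kappa$ departs from the usual setting in two ways. Its tensor products can carry more measurable sets than the product $\sigma$-algebra. It also has more kernels between standard Borel spaces than $\mathsf{BorelStoch}$ does. Both changes are unavoidable, even without well-pointedness.

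**Proposition 6.1.** *Let $\mathsf C$ be a Markov category with conditionals. The two-element set has no Kolmogorov power of size $\aleph_1$ in $\mathsf C$ in either of the following cases:*

*(a) $\mathsf C$ is a Markov subcategory of $\mathsf{Stoch}$ containing $\mathsf{FinStoch}$.*

*(b) $\mathsf C$ contains $\mathsf{BorelStoch}$ as a full Markov subcategory.*

*Proof.* Suppose that $L=2^J$ exists, with $|J|=\aleph_1$. In both cases, all morphisms between finite sets are stochastic matrices. The computation in Lemma 3.6(a) needs no more than this. So there is $h:L\to2$ with $h(0)=\frac12$ and $h(a)=0$ at all other points.

(a) The function $t(x,y)=h(x\wedge y)$ is measurable for the product $\sigma$-algebra on $L\times L$. Hence it is measurable for $\Sigma_0\otimes\Sigma_L$, for some countably generated $\Sigma_0\subseteq\Sigma_L$. Let $e_j$ be the state given by the indicator of $\{j\}$. Integrating $t$ against $e_j$ in the second variable gives a $\Sigma_0$-measurable function. Since $x\wedge e_j$ factors through the $j$-th coordinate, this function is $\frac12(1-x_j)$. So all coordinates are $\Sigma_0$-measurable. Under the product of fair coins, they form an uncountable independent family. This contradicts the separability of $L^2(\Sigma_0)$.

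(b) Take for $J$ a non-Borel subset of $[0,1]$ of size $\aleph_1$. If $\mathfrak c=\aleph_1$, any non-Borel set will do, and otherwise any set of size $\aleph_1$ will do. Compose the tuple $(1_{\{j\}})_{j\in J}:[0,1]\to L$ with $h$. The result has value $0$ on $J$ and $\frac12$ elsewhere, so it is not a Borel kernel. ∎

The category $\mathsf{BaireStoch}$ of [7] is a Markov subcategory of $\mathsf{Stoch}$. In it, $\{0,1\}^J$ with the product $\sigma$-algebra is a Kolmogorov power for every $J$. By (a), it does not have conditionals.

The next example shows that Theorem 4.3 needs an uncountable $\kappa$.

**Example 6.2.** Take the nonempty metrizable Stone spaces as objects, and the closed total relations as morphisms. By compactness, they form a Markov subcategory of $\mathsf{SetMulti}$. A closed subset of a product of compact Hausdorff spaces is determined by its finite projections, and each compatible family of closed sets arises from one. So countable topological products are Kolmogorov products.

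For a morphism $f\subseteq A\times X\times Y$ from $A$ to $X\otimes Y$, let $D$ be its projection to $A\times X$. A nonempty closed subset of a metrizable Stone space is a retract, so there is a continuous retraction $\rho:A\times X\to D$. Then
$$k(x,a)=\{y\mid(\rho(a,x),y)\in f\}$$
is a conditional. This category is well-pointed, and its bit has exactly three states: $\{0\}$, $\{1\}$ and $\{0,1\}$. By Theorem 4.3, no well-pointed category with these three weights has both conditionals and Kolmogorov products of size at most $\aleph_1$.

Finally, the conjunction on the bit cannot be omitted from Corollary 5.6.

**Example 6.3.** Take the compact groups $\mathbb F_2^J$, for arbitrary sets $J$, as objects, and the closed total affine relations as morphisms. The compactness argument of Example 6.2 gives Kolmogorov products of every size. By Pontryagin duality and the splitting of surjections of vector spaces, every nonempty closed affine subspace is a continuous affine retract. So the same formula gives conditionals. Morphisms are determined by points, and $\mathbb F_2$ has exactly two deterministic states and a fair non-deterministic one. Negation and addition are morphisms, but conjunction is not.

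Example 6.2 suggests a question about the countable case.

**Problem 6.4.** Classify the systems of weights which occur in well-pointed Markov categories with conditionals and countable Kolmogorov products.
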